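\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\den}{den}

\title{Pattern-functions, forcing, and step permutons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05A05; Secondary: 60C05, 68R15}

\begin{document}

\begin{abstract}
We ask how long the patterns in a pattern-function must be in order to determine the limit shape of a sequence of permutations. For shapes of constant density on the cells of an $r\times r$ grid, the answer is linear in $r$: patterns of length $2r+4$ always suffice, and patterns of length $r-1$ do not. The lower bound comes from an explicit identity, which also applies to vincular patterns and which solves the deck problem exactly for binary words with real run lengths. We extend the linear upper bound to all polygonal permutons. We also show that every holonomic permuton is determined by finitely many pattern densities. For example, patterns of length $10$ determine the Archimedean permuton of random sorting networks.
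\end{abstract}
\maketitle

\section{Introduction}

Berman and Tenner \cite{BT} showed that counts of short patterns carry a great deal of information. They expressed the statistics of Diaconis and Graham as \emph{pattern-functions}, meaning linear combinations of pattern counts, and they described the shallow permutations by the vanishing of a nonnegative one. Here we study the reach of this method for large permutations. The limit of a sequence of permutations is a measure on the unit square, called a permuton, and we ask which pattern lengths are needed to single out a given limit.

\begin{definition}
A permuton is \emph{$k$-forced} if no other permuton has the same densities of all patterns of length $k$. It is \emph{finitely forcible} if it is $k$-forced for some $k$.
\end{definition}

Answering a question of Graham, Kr\'al' and Pikhurko \cite{KP} proved that the uniform permuton is $4$-forced and is not $3$-forced. In statistical language, the positive result goes back to Hoeffding and Yanagimoto; see \cite{BFW}. The natural next case is the following family, which is dense among all permutons.

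\begin{definition}
A permuton is \emph{$r$-step} if there are $0=s_0<\cdots<s_r=1$ and $0=t_0<\cdots<t_r=1$ such that it has constant density on each cell $(s_{i-1},s_i)\times(t_{j-1},t_j)$. Let $k(r)$ be the least $k$ for which every $r$-step permuton is $k$-forced.
\end{definition}

Glebov, Grzesik, Klimo\v{s}ov\'a, and Kr\'al' \cite{GGKK} proved that a permuton is finitely forcible whenever its distribution function is piecewise polynomial. This includes step permutons, and is the counterpart of a theorem of Lov\'asz and S\'os on step graphons \cite{LS}. For a general $r$-step permuton, their proof starts with patterns whose length has order $r^2$, and finishes with a Stone--Weierstrass argument for which no bound is given. (For graphons with $r\ge2$ steps, graphs on $4r^2-r$ vertices suffice \cite{GKP}.)

In the other direction, an $r$-step permuton has only about $r^2$ parameters, so counting parameters does not exclude patterns of logarithmic length. The best lower bound we know in the literature is $\exp(c\sqrt{\log r})$, which follows from a construction of Dud\'ik and Schulman for words \cite{DS}. Our main result determines the order of $k(r)$.

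\begin{theorem}\label{thm:main}
For every $r\ge2$, we have $r\le k(r)\le 2r+4$.
\end{theorem}

This is a theorem about limits. In the related problem of recovering a permutation of length $n$ exactly from its pattern counts, the necessary length lies between $\exp(c\sqrt{\log n})$ and $O(\sqrt{n\log n})$ \cite{MZZ}. We do not improve those bounds, because our examples have irrational proportions.

Section~\ref{sec:defs} fixes notation and recalls how integrals become pattern-functions. The upper bound is Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. The lower bound is Theorem~\ref{thm:lower} in Section~\ref{sec:lower}, where we also treat vincular patterns and words. Section~\ref{sec:general} shows that pattern-functions detect every linear differential equation with polynomial coefficients, and applies this to polygonal and holonomic permutons in Theorems~\ref{thm:polygonal} and~\ref{thm:holonomic}. Section~\ref{sec:future} lists some open questions.

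\section{Definitions and context}\label{sec:defs}

For $\pi\in\symm_k$ and $\sigma\in\symm_n$, we follow \cite{BT} in writing $[\pi](\sigma)$ for the number of occurrences of $\pi$ in $\sigma$. Patterns are classical unless we say otherwise.

\begin{definition}
A \emph{permuton} is a Borel probability measure on $[0,1]^2$ with uniform marginals. The \emph{density} $\den(\pi,\mu)$ is the probability that $k$ independent points with law $\mu$, read from left to right, have heights in the relative order $\pi$. We write $\mu\equiv_k\nu$ if $\den(\pi,\mu)=\den(\pi,\nu)$ for all $\pi\in\symm_k$.
\end{definition}

A sequence $\sigma^{(n)}\in\symm_n$ \emph{converges} to $\mu$ if $[\pi](\sigma^{(n)})/\binom nk\to\den(\pi,\mu)$ for all $k$ and all $\pi\in\symm_k$. Every sequence of permutations of growing length has a subsequence converging to a permuton \cite{HKMRS}.

\begin{definition}
A function of permutons is a \emph{$k$-function} if it has the form $\nu\mapsto\sum_{\pi\in\symm_k}c_\pi\den(\pi,\nu)$.
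\end{definition}

This is the normalized limit of the pattern-function $\sum c_\pi[\pi]$. By exchangeability, the $k$-functions are exactly the expectations of quantities that depend only on the horizontal and vertical orders of $k$ independent points. Consequently a $k$-function is also a $(k+1)$-function, and the product of a $k$-function and an $l$-function is a $(k+l)$-function.

The next lemma is the standard source of $k$-functions.

\begin{lemma}[{cf.~\cite{GGKK,KP}}]\label{lem:dictionary}
Let $R$ be a function of $m$ points of $[0,1]^2$. Suppose that, once the horizontal and vertical orders of the points are fixed, $R$ is a polynomial of total degree at most $e$ in their coordinates. Then $\nu\mapsto\int R\,d\nu^{\otimes m}$ is an $(m+e)$-function.
\end{lemma}

\begin{proof}
By linearity, we may take $R$ to be a monomial times the indicator of one pair of orders. Because the marginals are uniform, the abscissa of a point is the probability that a new independent point lies to its left, and its ordinate is the probability that a new point lies below it. Use one new point for each factor of the monomial. The integral becomes the probability of an event determined by the orders of at most $m+e$ points.
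\end{proof}

In particular, if $\mu\equiv_k\nu$, then $\mu$ and $\nu$ have the same moments of total degree less than $k$.

\begin{example}
Berman and Tenner prove that $\sum_i(\sigma_i-i)^2=2([21]+[231]+[312]+[321])(\sigma)$. Dividing by $n^3$ and passing to the limit gives an instance of Lemma~\ref{lem:dictionary} with $m=1$ and $e=2$:
$$\int(s-t)^2\,d\nu(s,t)=\tfrac13\big(\den(231,\nu)+\den(312,\nu)+\den(321,\nu)\big).$$
\end{example}

\section{Forcing via pattern counts}\label{sec:upper}

Write $F_\nu(x,y):=\nu([0,x]\times[0,y])$. As in \cite{GGKK,KP}, we will impose an equation on $F_\nu$ by requiring the integral of its square to vanish. The equation in \cite{GGKK} is a product with one factor for each cell. Ours is linear in $\nu$ and records only the grid lines, which keeps the patterns short.

Fix $0=s_0<\cdots<s_r=1$, and set $P(s):=\prod_{i=0}^{r-1}(s-s_i)$. For a permuton $\nu$, define
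$$H_\nu(x,y):=\int_{[0,x]\times[0,y]}\big(P(s)+(s-x)P'(s)\big)\,d\nu(s,t)
\quad\text{and}\quad
E(\nu):=\int_0^1\!\!\int_0^1H_\nu(x,y)^2\,dx\,dy.$$

\begin{lemma}\label{lem:grid}
The function $E$ is a $(2r+4)$-function. Moreover, $E(\nu)=0$ if and only if $F_\nu(\cdot,y)$ is affine on each interval $[s_{i-1},s_i]$, for every $y$.
\end{lemma}

\begin{proof}
Expand $H_\nu^2$ as an integral over two points with law $\nu$. Realize $x$ as the abscissa of a third point and $y$ as the ordinate of a fourth. The integrand is an indicator of order relations times a polynomial of degree at most $2r$, so Lemma~\ref{lem:dictionary} gives the first claim.

The function $H_\nu$ is continuous, so $E(\nu)=0$ if and only if $H_\nu$ vanishes identically. Fix $y$. The function $F_\nu(\cdot,y)$ is Lipschitz; let $g$ be its derivative, and put $U(x):=\int_0^xg(s)P'(s)\,ds$. By Fubini's theorem,
$$H_\nu(x,y)=\int_0^x\big(g(s)P(s)-U(s)\big)\,ds.$$
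Thus $H_\nu(\cdot,y)=0$ if and only if $U=gP$ almost everywhere.

Suppose that $g$ is constant on each $(s_{i-1},s_i)$. Since $P$ vanishes at $s_0,\dots,s_{r-1}$, integrating one interval at a time gives $U=gP$. Conversely, suppose that $U=gP$ almost everywhere. On $(s_{i-1},s_i)$, the function $U/P$ is locally absolutely continuous, and its derivative $(gP-U)P'/P^2$ vanishes almost everywhere. Hence $g=U/P$ is constant there.
\end{proof}

\begin{theorem}\label{thm:upper}
Every $r$-step permuton is $(2r+4)$-forced.
\end{theorem}

\begin{proof}
Let $\mu$ be $r$-step, and suppose that $\nu\equiv_{2r+4}\mu$. Let $E$ be as above, and let $\widetilde E$ be the corresponding function for $t_0,\dots,t_r$, with the two coordinates exchanged. Both vanish at $\mu$, so both vanish at $\nu$. By Lemma~\ref{lem:grid}, on each cell $F_\nu$ is affine in each variable separately. Therefore $\nu$ has constant density on each cell.

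It remains to compare those constants. By interpolation, choose polynomials $Q_i$ of degree at most $r$ with $Q_i(s_l)=0$ for $l<i$ and $Q_i(s_l)=1$ for $l\ge i$. Choose $R_j$ in the same way for $t_0,\dots,t_r$. Then
$$M_{ij}(\nu):=\int Q_i'(s)R_j'(t)\,d\nu(s,t)$$
is a $(2r-1)$-function, by Lemma~\ref{lem:dictionary}. For a step permuton on this grid, it equals the density on the $(i,j)$ cell. Hence $\nu=\mu$.
\end{proof}

Thus convergence to a step permuton can be read from a single statistic.

\begin{corollary}
For every $r$-step permuton $\mu$, there is a pattern-function $f=\sum_{\pi\in\symm_{4r+2}}c_\pi[\pi]$ such that a sequence $\sigma^{(n)}\in\symm_n$ converges to $\mu$ if and only if $f(\sigma^{(n)})=o(n^{4r+2})$.
\end{corollary}

\begin{proof}
The $(4r+2)$-function $E+\widetilde E+\sum_{i,j}(M_{ij}-M_{ij}(\mu))^2$ vanishes at $\mu$ and nowhere else. Let $c_\pi$ be its coefficients. Then $f(\sigma^{(n)})=o(n^{4r+2})$ if and only if every convergent subsequence has limit $\mu$.
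\end{proof}

\section{Shapes that short patterns cannot distinguish}\label{sec:lower}

For the lower bound, we first work with words whose exponents need not be integers.

\begin{definition}
A \emph{real word} with $r$ \emph{runs} is an expression $u=c_0^{\lambda_0}\cdots c_{r-1}^{\lambda_{r-1}}$, where the letters $c_j$ alternate between $a$ and $b$, and the $\lambda_j$ are positive and sum to $1$. It colors $[0,1)$ by consecutive half-open intervals of these lengths. For $w\in\{a,b\}^k$, let $\den(w,u)$ be the probability that the colors of $k$ independent uniform points spell $w$ from left to right.
\end{definition}

Let $a$ and $b$ also denote noncommuting variables, and form the power series
$$S(u):=\exp(\lambda_0c_0)\cdots\exp(\lambda_{r-1}c_{r-1}).$$
This is Chen's signature of the staircase path traced by $u$ (see \cite{LX}). Grouping the $k$ points by the run containing them shows that the coefficient of $w$ in $S(u)$ is $\den(w,u)/k!$.

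From now on, fix $r\ge2$, and let $c_j:=a$ for even $j$ and $c_j:=b$ for odd $j$. The following identity is the heart of the construction.

\begin{lemma}\label{lem:loop}
For $j\in\mathbb Z$, set $g_j(\theta):=\exp\big(\sin(\theta+j\pi/r)\,c_j\big)$. Then, for every $\theta$,
$$g_0(\theta)g_1(\theta)\cdots g_{2r-1}(\theta)=1+(\text{terms of degree at least }r).$$
\end{lemma}

\begin{proof}
Call the product $\Lambda(\theta)$. First take $\theta=-m\pi/r$, with $m\in\{0,\dots,r-1\}$. Then $g_m=g_{m+r}=1$. The indices $m+r-i$ and $m+r+i$ have the same parity and give opposite sines, so $g_{m+r-i}\,g_{m+r+i}=1$. Cancelling from the middle outward yields
$$g_mg_{m+1}\cdots g_{m+2r-1}=1.$$
Since $g_{j+2r}=g_j$, the product $\Lambda(\theta)$ is a cyclic rearrangement of this one, and hence is conjugate to it. So $\Lambda(-m\pi/r)=1$.

Now let $w$ be a word of length $k$, with $1\le k<r$. Each $\sin(\theta+j\pi/r)$ is a linear form in $(\cos\theta,\sin\theta)$, so the coefficient of $w$ in $\Lambda(\theta)$ is a homogeneous polynomial of degree $k$ in these two quantities. We have just shown that this polynomial vanishes on $r$ distinct lines through the origin. Because $k<r$, it is zero.
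\end{proof}

Set
$$\lambda_j:=\sin\frac{\pi}{2r}\cdot\sin\frac{(2j+1)\pi}{2r}=\frac12\left(\cos\frac{j\pi}{r}-\cos\frac{(j+1)\pi}{r}\right)\qquad(0\le j<r).$$
These numbers are positive and sum to $1$. Define
$$u_r:=a^{\lambda_0}b^{\lambda_1}a^{\lambda_2}\cdots\quad\text{and}\quad v_r:=b^{\lambda_0}a^{\lambda_1}b^{\lambda_2}\cdots.$$

\begin{proposition}\label{prop:words}
For every word $w$ of length less than $r$, we have $\den(w,u_r)=\den(w,v_r)$.
\end{proposition}

\begin{proof}
Take $\theta=\pi/(2r)$ in Lemma~\ref{lem:loop}, and multiply both variables by $\sin(\pi/(2r))$. For $0\le j<r$, the factor $g_j$ becomes $\exp(\lambda_jc_j)$, and the factor $g_{2r-1-j}$ becomes $\exp(-\lambda_jc_{j+1})$. The product is therefore $S(u_r)S(v_r)^{-1}$. It follows that $S(u_r)$ and $S(v_r)$ agree in all degrees less than $r$.
\end{proof}

\begin{example}
For $r=3$, the run lengths are proportional to $(1,2,1)$, and we recover the familiar pair $abba$ and $baab$. For $r=5$, they are proportional to $(1,\varphi^2,2\varphi,\varphi^2,1)$, where $\varphi$ is the golden ratio. For $r=4$ and $r=6$, changing $\theta$ and rescaling $a$ and $b$ separately gives the integer words $ab^2a^3b$ and $ab^2a^5b^3a^4b$, each paired with its reversal. The exponents in these three integer cases are those of the classical Verma identities in types $A_2$, $B_2$, and $G_2$.
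\end{example}

The next result completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
For every $r\ge2$, there are distinct $r$-step permutons $\mu$ and $\nu$ with $\mu\equiv_{r-1}\nu$. They can be chosen to be mutually singular, or instead to have density functions arbitrarily close to the constant $1$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:words} with $w=a$ shows that each letter has total length $1/2$ in both $u_r$ and $v_r$. Fix $0<\varepsilon\le1$. Let $\rho_a$ equal $1+\varepsilon$ on $[0,1/2)$ and $1-\varepsilon$ on $[1/2,1]$, and let $\rho_b:=2-\rho_a$. For $u\in\{u_r,v_r\}$, let $\mu_u$ have density $\rho_c(t)$ at $(s,t)$, where $c$ is the color of $s$ in $u$. Both marginals of $\mu_u$ are uniform, and $\mu_u$ is $r$-step.

Sample $k$ points from $\mu_u$. Given their abscissas, the ordinates are independent, with laws determined by the colors. Hence, for $\pi\in\symm_k$,
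$$\den(\pi,\mu_u)=\sum_{w\in\{a,b\}^k}p(\pi,w)\den(w,u),$$
where the numbers $p(\pi,w)$ do not depend on $u$. By Proposition~\ref{prop:words}, $\mu_{u_r}\equiv_{r-1}\mu_{v_r}$. The two density functions take the values $1\pm\varepsilon$ with opposite signs at almost every point, which gives the remaining claims.
\end{proof}

The pattern-functions of \cite{BT} may also involve \emph{vincular} patterns, in which some neighboring symbols are bonded and must occupy adjacent positions. A \emph{block} is a maximal bonded group, possibly a single symbol. A pattern with $h$ blocks has $O(n^h)$ occurrences in a permutation of length $n$. To leading order, bonds do not help to distinguish our examples, however long the blocks are.

\begin{corollary}
Fix $r\ge2$. There are $\sigma,\tau\in\symm_n$, one pair for each $n$, with the following properties. Each is a concatenation of at most $r$ increasing runs of consecutive values, and $|\sigma_i-\tau_i|=n/2+O(1)$ for all $i$. For every fixed vincular pattern $p$ with $h<r$ blocks,
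$$[p](\sigma)-[p](\tau)=O(n^{h-1}).$$
\end{corollary}

\begin{proof}
Give position $i$ the color of $(i-1)/n$ in $u_r$. Form $\sigma$ by placing $1,2,\dots$ from left to right in the positions colored $a$, and then continuing from left to right in the positions colored $b$. Form $\tau$ from $v_r$ in the same way. Each $|\sigma_i-\tau_i|$ is the size of one of the two color classes, which is $n/2+O(1)$.

To count occurrences of $p$, choose the starting positions $i_1<\cdots<i_h$ of its blocks. For all but $O(n^{h-1})$ choices, the blocks are disjoint and each lies within a run. Whether such a choice gives an occurrence depends only on the word $w$ of colors of $i_1,\dots,i_h$, by the same rule for $\sigma$ as for $\tau$. For $\sigma$, the number of choices spelling $w$ is $\den(w,u_r)\binom nh+O(n^{h-1})$, and similarly for $\tau$. Now apply Proposition~\ref{prop:words}.
\end{proof}

For words themselves, the construction gives an exact answer. Angal et al.\ \cite{A} show that the subword length needed to reconstruct an ordinary binary word with $r$ runs is between $\exp(c\sqrt{\log r})$ and $r+O(1)$. Lyons and Xu \cite{LX} prove a similar upper bound for signatures of axis-parallel paths. When run lengths are real, the linear bound is the truth. The upper bound below follows the argument in \cite{A}.

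\begin{corollary}\label{cor:exact}
For $r\ge2$, the least $k$ such that every real word with $r$ runs is determined, among all real words, by the densities of words of length $k$ is exactly $r$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:words} shows that $k\ge r$. Suppose that $u$ has $r$ runs and begins with $a$, and that $v$ has the same densities in length $r$. The alternating word of length $r$ beginning with $b$ has density $0$ in $u$, and hence in $v$. So $v$ can also be written with $r$ alternating runs beginning with $a$, some of them possibly empty.

Extend the first and last runs of both words to $\pm\infty$, and let $\delta$ be the difference of the two indicator functions of the color $b$. Then $\delta$ takes values in $\{0,\pm1\}$, vanishes outside $[0,1]$, and has total variation at most $2r-2$. It therefore changes sign at most $r-2$ times, so there is a nonzero polynomial $q$ of degree at most $r-2$ with $q\delta\ge0$. As in Lemma~\ref{lem:dictionary}, the $j$th moment of either indicator over $[0,1]$ is determined by densities in length $j+1$. Hence $\int q\delta=0$, and so $\delta=0$ almost everywhere.
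\end{proof}

\section{Polygonal and holonomic permutons}\label{sec:general}

Lemma~\ref{lem:grid} is an integrated form of the differential equation $Pg'=0$. Differential equations have been used to recover functions and domains from their moments \cite{Bat,LP}. We now show that, for permutons, finitely many pattern densities force such an equation to hold exactly. We regard permutons as measures on $\RR^2$.

\begin{definition}
Let $D$ be a linear differential operator in $s$ and $t$ with polynomial coefficients. A compactly supported measure $\nu$ \emph{satisfies} $D$ if $\int D\phi\,d\nu=0$ for every smooth function $\phi$ on $\RR^2$.
\end{definition}

\begin{proposition}\label{prop:pde}
Let $D=\sum_{0\le i,j\le m}p_{ij}(s,t)\,\partial_s^i\partial_t^j$, where $\deg p_{ij}\le e+i+j$ and $e\ge0$. There is a nonnegative $(4m+2e+4)$-function that vanishes exactly on the permutons satisfying $D$.
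\end{proposition}

\begin{proof}
The polynomial $A(x,y,s,t):=D\big((x-s)^m(y-t)^m\big)$ has total degree at most $2m+e$. Set
$$T_\nu(x,y):=\int_{\{s<x,\ t<y\}}A(x,y,s,t)\,d\nu(s,t).$$
The integral of $T_\nu^2$ over $[0,2]^2$ equals the integral, against $\nu\otimes\nu$, of
$$\int_{\max(s,s')}^2\int_{\max(t,t')}^2A(x,y,s,t)\,A(x,y,s',t')\,dy\,dx.$$
Once the orders of $(s,t)$ and $(s',t')$ are fixed, this is a polynomial of degree at most $4m+2e+2$. By Lemma~\ref{lem:dictionary}, $\int_{[0,2]^2}T_\nu^2$ is a $(4m+2e+4)$-function.

Note that $T_\nu$ vanishes when $x\le0$ or $y\le0$. It is a polynomial in $x$ for $x>1$, and a polynomial in $y$ for $y>1$. So our function is zero if and only if $T_\nu=0$ almost everywhere on $\RR^2$.

For smooth, compactly supported $\psi$, define the smooth function
$$\phi_\psi(s,t):=\int_s^\infty\!\!\int_t^\infty(x-s)^m(y-t)^m\,\psi(x,y)\,dy\,dx.$$
Differentiating at most $m$ times in each variable creates no boundary terms, so
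$$\int D\phi_\psi\,d\nu=\int_{\RR^2}T_\nu\,\psi.$$
If $\nu$ satisfies $D$, it follows that $T_\nu=0$ almost everywhere. For the converse, it is enough to test compactly supported $\phi$. By Taylor's formula, such a $\phi$ equals $\phi_\psi$ for $\psi=(m!)^{-2}\partial_x^{m+1}\partial_y^{m+1}\phi$, so the same identity applies.
\end{proof}

Our first application is a quantitative form of the theorem in \cite{GGKK} about combinations of uniform measures on polygons and segments.

\begin{definition}
An arrangement of lines divides the plane into open faces, open edges, and vertices. A measure is \emph{polygonal} for the arrangement if it is a linear combination of area measures on bounded faces and length measures on bounded edges.
\end{definition}

\begin{theorem}\label{thm:polygonal}
A permuton that is polygonal for an arrangement of $r$ lines is $(4r+6)$-forced.
\end{theorem}

\begin{proof}
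Let $\ell_i$ be the signed distance to the $i$th line, and let $\partial_i$ be the derivative in the direction of that line. Set $L:=\ell_1\cdots\ell_r$ and $L_i:=L/\ell_i$. Consider the operators
\begin{equation}\label{eqn:operators}
\phi\mapsto\partial_s(L^2\phi),\qquad\phi\mapsto\partial_t(L^2\phi),\qquad\phi\mapsto\partial_i(L_i^2\phi)\quad(1\le i\le r).
\end{equation}
Every polygonal measure satisfies these. Indeed, each integral over a bounded face vanishes by the divergence theorem, because the flux through every side is zero. On an edge, each integrand vanishes identically, except for $\partial_i(L_i^2\phi)$ on an edge of the $i$th line. That one integrates to zero because $L_i$ vanishes at both endpoints.

Let $\mu$ be polygonal, and suppose that $\nu\equiv_{4r+6}\mu$. By Proposition~\ref{prop:pde} with $m=1$ and $e=2r-1$, the permuton $\nu$ satisfies the operators in \eqref{eqn:operators}. Taking $\phi$ supported in one face shows that the distributional gradient of $\nu$ vanishes there. So $\nu$ has constant density on each face, and that constant is $0$ for unbounded faces. Subtract this part of $\nu$. The remainder is supported on the lines, has no atoms, and still satisfies \eqref{eqn:operators}. Taking $\phi$ supported away from all lines but the $i$th shows that the remainder has constant density on each edge. Thus $\nu$ is polygonal.

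The signed measure $\eta:=\mu-\nu$ is now polygonal, and its moments of degree at most $4r+5$ vanish. Fix $i$. Choose orthonormal affine coordinates $(z,\ell_i)$, and let $\partial^\perp$ be the derivative with respect to $\ell_i$. Let $\alpha(z)$ be the linear density of $\eta$ on the $i$th line. Let $\beta(z)$ be the area density of $\eta$ just on the negative side of that line, minus the area density just on the positive side. For any polynomial $G$, both $L_i^2G$ and its gradient vanish on the other lines, so the divergence theorem gives
\begin{equation}\label{eqn:jump}
\int\partial^\perp(L_i^2G)\,d\eta=\int_{\{\ell_i=0\}}\Big(\alpha\,\partial^\perp(L_i^2G)+\beta\,L_i^2G\Big)\,dz.
\end{equation}
When $\deg G\le r$, the left side is zero, because its integrand has degree at most $3r-3$.

Taking $G=\ell_i\,q(z)$ shows that $\int\alpha L_i^2q\,dz=0$ whenever $\deg q\le r-1$. The step function $\alpha$ has at most $r-1$ breakpoints, so we can choose such a $q\ne0$ with $\alpha q\ge0$. Hence $\alpha=0$. Taking $G=q(z)$ in Equation~\eqref{eqn:jump} now gives $\beta=0$ in the same way. Since $i$ was arbitrary, $\eta$ has no mass on edges and has the same density on all faces, including the unbounded ones. Therefore $\eta=0$.
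\end{proof}

The examples in Theorem~\ref{thm:lower} use $r+4$ lines, so this bound is also optimal up to a constant factor.

Proposition~\ref{prop:pde} also applies to permutons whose distribution functions are not piecewise polynomial. Let $f(s,t):=\frac14-(s-\frac12)^2-(t-\frac12)^2$. The \emph{Archimedean permuton} has density proportional to $f^{-1/2}$ on the disk $\{f>0\}$. It is the limit of the permutation reached halfway through a uniformly random reduced word for the longest element of $\symm_n$ \cite{D}.

\begin{corollary}
The Archimedean permuton is $10$-forced.
\end{corollary}

\begin{proof}
For $\partial\in\{\partial_s,\partial_t\}$, let $D\phi:=f\,\partial\phi+\frac12(\partial f)\phi$. Where $f\neq0$, we have $D\phi=\pm|f|^{1/2}\partial(|f|^{1/2}\phi)$. So the Archimedean permuton $\mu$ satisfies both operators, by the divergence theorem. By Proposition~\ref{prop:pde} with $m=e=1$, so does any $\nu\equiv_{10}\mu$.

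It follows that $|f|^{1/2}\nu$ has constant density inside the circle $\{f=0\}$, and also outside it. The outside constant is $0$, because $\nu$ has compact support. Thus $\nu=c\mu+\nu'$, where $\nu'$ is supported on the circle and satisfies both operators. This says that $(\partial_sf)\nu'=(\partial_tf)\nu'=0$. The gradient of $f$ does not vanish on the circle, so $\nu'=0$, and then $c=1$.
\end{proof}

The general statement behind these examples uses the Weyl algebra $W$ of linear differential operators in $s$ and $t$ with polynomial coefficients. This algebra acts on distributions, and a measure $\mu$ is \emph{holonomic} if $W\mu$ is a holonomic $W$-module. We need two standard facts \cite{Ber,Bj}: every left ideal of $W$ is finitely generated, and $M/(\partial_sM+\partial_tM)$ is finite-dimensional for every holonomic module $M$.

\begin{theorem}\label{thm:holonomic}
Every holonomic permuton is finitely forcible.
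\end{theorem}

\begin{proof}
Let $I\subseteq W$ be the annihilator of the holonomic permuton $\mu$. An operator annihilates a measure exactly when the measure satisfies the formal adjoint of that operator. Apply Proposition~\ref{prop:pde} to the adjoints of finitely many generators of $I$. For all large $k$, we find that $\nu\equiv_k\mu$ implies $I\nu=0$.

The space $W/(I+\partial_sW+\partial_tW)$ is finite-dimensional. It is spanned by the classes of polynomials, since every operator can be written with its derivatives on the left. So there is a $d$ such that every polynomial $p$ can be written in $W$ as
$$p=q+\partial_sA+\partial_tB+C,$$
where $q$ is a polynomial of degree at most $d$, the operators $A$ and $B$ lie in $W$, and $C\in I$.

Take $k>d$ large, suppose that $\nu\equiv_k\mu$, and set $\eta:=\mu-\nu$. Apply the displayed identity to $\eta$, and pair the result with the constant function $1$. This gives $\int p\,d\eta=\int q\,d\eta$, which is $0$ by Lemma~\ref{lem:dictionary}. Every moment of the compactly supported measure $\eta$ therefore vanishes, so $\eta=0$.
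\end{proof}

The indicator of a set defined by polynomial inequalities is holonomic (see \cite{O}), and holonomic distributions are closed under sums and under multiplication by polynomials. Theorem~\ref{thm:holonomic} thus covers every permuton whose density is a polynomial on each part of a finite semialgebraic partition of the square.

\section{Directions for further research}\label{sec:future}

Theorem~\ref{thm:main} leaves a factor of two undetermined, and Corollary~\ref{cor:exact} raises the possibility that $k(r)=(1+o(1))r$. It would also be interesting to know the answer when the grid is required to be evenly spaced. Our upper bound still applies there, but our lower bound places the grid lines at the points $\frac12(1-\cos(j\pi/r))$. Finally, one can look for an analogue of Lemma~\ref{lem:loop} with polynomially many factors and small integer exponents. If such an identity produced two distinct positive words, it would give a polynomial lower bound for reconstructing finite words, and hence finite permutations, from their pattern counts.

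\end{document}
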